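# Deterministic separability of timed automata is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether the languages of two nondeterministic timed automata can be separated by a deterministic timed automaton. This answers a question of Clemente, Lasota and Piórkowski (ICALP 2020). The result holds when one automaton has two clocks, the other is a fixed one-clock automaton, and both are unambiguous. The same construction proves undecidability of deterministic separability for register automata, and of fault diagnosability by deterministic timed automata.

## 1. Introduction

An automaton $S$ *separates* $A$ from $B$ if $L(A)\subseteq L(S)$ and $L(S)\cap L(B)=\emptyset$. The *deterministic separability problem* asks whether two given timed automata are separated by some deterministic timed automaton (DTA).

### Previous results

Clemente, Lasota and Piórkowski [6] proved that the problem is decidable when the number of clocks of the separator is fixed, even if its constants are not. They showed that exponentially many clocks may be needed, and left the unrestricted problem open. Piórkowski [14] treated the resource-bounded problem for register automata. In 2026, Lasota, Lehaut, Parreaux and Piórkowski [11] proved that several related synthesis problems are undecidable for one-clock specifications. They record that unrestricted deterministic separability remains open.

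A closely related question arises in fault diagnosis. Tripakis [16] showed that the existence of an arbitrary diagnoser for a timed automaton is PSPACE-complete. Bouyer, Chevalier and D'Souza [5] showed that the existence of a DTA diagnoser is decidable when its clocks and constants are fixed.

It is also known to be undecidable whether a single timed automaton is equivalent to a DTA [9, 17], even for one clock [7]. This does not settle separability. A separator is constrained only on $L(A)\cup L(B)$, and the complement of $L(A)$ need not be recognised by any timed automaton. Indeed, with a fixed number of clocks for the DTA, determinisability is undecidable in general while separability is decidable.

### New results

An instance $P$ of Post's correspondence problem (PCP) consists of $\Gamma=\{1,\dots,k\}$ and two morphisms $g_1,g_2:\Gamma^*\to\{0,1\}^*$. A *solution* is a nonempty word $v$ with $g_1(v)=g_2(v)$. Throughout, $m$ is the length of a shortest solution, and $m=\infty$ if there is none.

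**Theorem 1.** From $P$ one can compute a two-clock automaton $A$ and a one-clock automaton $B$, where $B$ depends only on $k$. Both are unambiguous, have no silent transitions, and use only the constants 0 and 1. Their languages are disjoint, and:

1. If $m<\infty$, then $L(A)$ is recognised by a DTA with $2m+1$ clocks and constants 0 and 1.
2. Every DTA separating $A$ from $B$ has at least $m-1$ clocks. In particular, there is none if $m=\infty$.

**Corollary 2.** Deterministic separability of timed automata is undecidable, and in fact $\Sigma^0_1$-complete. It remains undecidable for two-clock automata $A$ and one fixed one-clock automaton $B$. No computable function of the input bounds the number of clocks needed by a separator.

**Theorem 3.** Deterministic separability of register automata is undecidable. This holds for unambiguous automata with two registers and one register respectively, using only equality tests and no guessing.

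**Theorem 4.** It is undecidable whether a two-clock timed automaton has a DTA diagnoser. This holds whether the detection delay is given or existentially quantified, even for automata that are known to be diagnosable.

### Method

Part of our argument resembles the way Balaguer and Chatain [3] eliminate shared clocks. They consider the set of hidden states of one component that are compatible with the observations of another, and call it a *contextual state*. They replace the hidden clocks by a local copy. The obstruction to doing so is a contextual state whose members disagree on a clock constraint.

A separator is in a similar position, since it sees the input but not the clocks of $A$. We use many local copies. If the set of possible states of $A$ always has bounded size, one copy per member gives a separator. If that set grows without bound, we arrange that its members disagree on a final guard in unboundedly many ways, which rules out every separator.

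The main new step is to make the size of this set depend on $m$. Runs of a nondeterministic automaton cannot communicate, and no run can detect that another exists. We nevertheless design a test that $n$ runs can survive together if and only if $n<m$. The test forces the input to conduct an exhaustive search for a PCP solution, using the surviving runs as its memory.

## 2. Definitions

A *timed word* is a finite sequence $(\sigma_1,t_1)\cdots(\sigma_n,t_n)$ of letters with nondecreasing nonnegative timestamps.

A *timed automaton* [1] has finitely many locations and clocks, an initial location, and a set of accepting locations. Clocks start at 0 and advance with time. Each of its finitely many transitions reads a letter, tests a guard, and resets some clocks. Guards are Boolean combinations of comparisons of a clock, or of a difference of clocks, with an integer. In a *DTA*, distinct transitions with the same source and letter have disjoint guards.

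Let $D$ be an infinite set. A *data word* is a finite sequence of pairs $(\sigma,d)$, written $\sigma(d)$, where $\sigma$ is from a finite alphabet and $d\in D$.

We use the following form of *register automata* [10]. Each location $\ell$ has a set $\mathrm{occ}(\ell)$ of occupied registers, empty for the initial location. A transition is a tuple $(\ell,\sigma,E,U,\ell')$ with
$$E\subseteq \mathrm{occ}(\ell),\qquad U\subseteq \mathrm{occ}(\ell')\subseteq \mathrm{occ}(\ell)\cup U.$$
It can read $\sigma(d)$ when $E$ is exactly the set of occupied registers holding $d$. It then stores $d$ in the registers of $U$. The automaton is deterministic if $(\ell,\sigma,E)$ determines at most one transition.

In both models, a *run on a word* starts in the initial configuration and reads the whole word. It need not be accepting. An automaton is *unambiguous* if it has at most one accepting run on each word.

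## 3. A test that only fewer than $m$ agents survive

### 3.1 Refuting a candidate solution

The first lemma is a form of the classical fact that two heads can check a PCP candidate (cf. [15]). For $z\in(\{1,2\}\times\Gamma)^*$, let $z_h\in\Gamma^*$ list the second components of those letters whose first component is $h$.

**Lemma 5.** One can compute a regular language $R$ such that, for every $v\in\Gamma^+$,
$$g_1(v)\ne g_2(v)\iff\text{some } z\in R \text{ has } z_1=z_2=v.$$

*Proof.* Put $G_h(z)=g_h(z_h)$ and $K=\max_{h,a}|g_h(a)|$. Call $y$ *balanced* if, on every prefix of $y$, the lengths of $G_1$ and $G_2$ differ by at most $K$. Let $R$ consist of the words $yy'$ such that $y$ is balanced and one of the following holds:

- (a) neither of $G_1(y)$ and $G_2(y)$ is a prefix of the other;
- (b) for some $h$, we have $|G_h(y)|<|G_{3-h}(y)|$ and $y'_h$ is empty.

A finite automaton recognises $R$ by guessing where $y$ ends. While reading $y$ it stores the length difference, together with either the unmatched suffix of the longer image or the fact that a mismatch has occurred.

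Each of (a) and (b) implies $G_1(yy')\ne G_2(yy')$. This proves the implication from right to left.

Conversely, suppose $g_1(v)\ne g_2(v)$. Give each side $h$ a copy of $v$ and build $y$ greedily. As long as some side $h$ has an unread letter and $|G_h(y)|\le|G_{3-h}(y)|$, append $(h,a)$, where $a$ is its next letter. The resulting word is balanced.

If the final lengths are equal, both sides have read all of $v$, so (a) holds with $y'$ empty. Otherwise the shorter side has read all of $v$. Then (b) holds with $y'$ listing the remaining letters of the other side. ∎

### 3.2 Tests

Call the elements of $D$ *names*, and let $\bot\notin D$. We use the symbols
$$\mathsf{new},\ \mathsf{push},\ \mathsf{to},\ \mathsf{open},\ \mathsf{step}_{h,a},\ \mathsf{ban},\ \mathsf{ask}\qquad(h\in\{1,2\},\ a\in\Gamma),$$
each carrying a name. We also use the symbols $\mathsf{to}(\bot)$, $\mathsf{step}_{h,a}(\bot)$, $\mathsf{close}$ and $\mathsf{end}$, whose data are ignored.

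There are two kinds of *operation* on a name $t$.

A **push of $t$** is a word $\mathsf{push}(t)\,\mathsf{to}(p)$ with $p\in D\cup\{\bot\}$.

An **audit of $t$** is a word
$$\mathsf{open}(t)\ \mathsf{step}_{h_1,b_1}(r_1)\cdots\mathsf{step}_{h_s,b_s}(r_s)\ \mathsf{close}$$
subject to two conditions:

- $(h_1,b_1)\cdots(h_s,b_s)\in R$.
- For each $h\in\{1,2\}$, the subsequence of steps with first index $h$ is nonempty, and its last member is its only member with argument $\bot$.

If this subsequence is $\mathsf{step}_{h,c_1}(p_1)\cdots\mathsf{step}_{h,c_l}(p_l)$, then *walk $h$* of the audit is
$$t=p_0\xrightarrow{c_1}p_1\xrightarrow{c_2}\cdots\xrightarrow{c_l}p_l=\bot .$$
It *spells* $c_1\cdots c_l$, and $p_0,\dots,p_l$ *lie on* it.

A **test** is a finite sequence of operations followed by $\mathsf{end}$. Being a test is a regular property of the sequence of symbols. It does not depend on the names.

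### 3.3 Agents

An *agent* has a fixed name $i\in D$ and one of the statuses
$$\mathrm{free},\qquad \mathrm{active}(p,a),\qquad \mathrm{done}(p)\qquad(p\in D\cup\{\bot\},\ a\in\Gamma).$$
In the last two cases $p$ is its *pointer*. A free agent has no pointer.

Agent $i$ starts a test free. It makes the following checks, each using its status at the start of the current operation, and dies if a check fails.

- **(P)** On $\mathsf{push}(i)\,\mathsf{to}(p)$, it must be free and $p\ne i$.
- **(W)** In every audit, each edge $i\xrightarrow{a}p$ of either walk requires its status to be $\mathrm{active}(p,a)$.
- **(C)** In every audit, either $i$ lies on walk 1, or its status is $\mathrm{done}(p)$ for some $p$ lying on walk 1.
- **(E)** On $\mathsf{end}$, its status must be $\mathrm{done}(\bot)$.

Its status changes only in the following cases.

- After $\mathsf{push}(i)\,\mathsf{to}(p)$ it becomes $\mathrm{active}(p,1)$.
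- After an audit of $i$, it passes from $\mathrm{active}(p,a)$ to $\mathrm{active}(p,a+1)$ if $a<k$, and to $\mathrm{done}(p)$ if $a=k$. (It was active by (W).)
- After an operation on a name $t\neq i$ that equals its pointer, it becomes free.
- After $\mathsf{end}$ it becomes free.

By (P), no agent ever points to itself. Consequently:

$$\text{immediately after an operation on } t,\ \text{no surviving agent has pointer } t. \tag{1}$$

Agents do not interact. Each reads the same word and either survives or dies.

**Lemma 6.** Let $I\subseteq D$ be finite and nonempty, with $|I|<m$. Some test with all its data in $I$ is survived by every agent of $I$.

*Proof.* We define a recursive procedure $\mathrm{Explore}(q_0,\dots,q_j;F)$ that outputs operations. Its precondition is:

- $q_0=\bot$, and $q_1,\dots,q_j$ are distinct agents of $I$, each $q_r$ being active with pointer $q_{r-1}$;
- $F$ is the set of free agents of $I$;
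- every other agent of $I$ is $\mathrm{done}(q_r)$ for some $r\le j$.

We claim that its output kills no agent of $I$, makes every agent of $F$ $\mathrm{done}(q_j)$, and leaves the other statuses unchanged.

If $F$ is empty, the procedure outputs nothing. Otherwise it chooses $t\in F$, sets $F'=F\setminus\{t\}$, and proceeds as follows.

1. Output $\mathsf{push}(t)\,\mathsf{to}(q_j)$.
2. Repeat $k$ times: call $\mathrm{Explore}(q_0,\dots,q_j,t;F')$, and then output an audit of $t$. Both walks of this audit are $t,q_j,\dots,q_0$, with each edge labelled by the letter in the current status of its source.
3. Call $\mathrm{Explore}(q_0,\dots,q_j;F')$.

The walks in step 2 spell a word of length $j+1\le|I|<m$. That word is not a solution, so Lemma 5 interleaves the two walks into a valid audit.

We prove the claim by induction on $|F|$. Step 1 satisfies (P) and changes only the status of $t$. After each recursive call in step 2, the agents of $F'$ are $\mathrm{done}(t)$. Thus every agent either lies on the walk or is done with its pointer on the walk, which is (C). Check (W) holds by the choice of the walks.

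Each audit advances the status of $t$, frees the agents of $F'$, and changes nothing else. After the $k$-th audit, $t$ is $\mathrm{done}(q_j)$. Step 3 then makes the agents of $F'$ $\mathrm{done}(q_j)$.

The required test is the output of $\mathrm{Explore}(\bot;I)$ followed by $\mathsf{end}$. Ignored data are chosen in $I$. ∎

The converse is the heart of the proof. An arbitrary test may mention names that belong to no surviving agent, and may say anything about them. We must find an audit whose walks avoid all such names.

**Lemma 7.** If $m<\infty$, no test is survived by $m$ agents with distinct names.

*Proof.* Write a solution as $a_m a_{m-1}\cdots a_1$. Suppose that $m$ agents survive the test $o_1\cdots o_L\,o_{L+1}$, where $o_1,\dots,o_L$ are operations and $o_{L+1}=\mathsf{end}$. In this proof, "agent" means one of these $m$. *Moment* $\tau\in\{0,\dots,L\}$ is the point just after $o_1\cdots o_\tau$.

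Put $q_0=\bot$. For $j=0,\dots,m$ we construct distinct agents $q_1,\dots,q_j$ and moments $\alpha_j\le\beta_j$ such that:

- **(i)** Throughout $[\alpha_j,\beta_j]$, agent $q_r$ is $\mathrm{active}(q_{r-1},a_r)$ for $1\le r\le j$.
- **(ii)** Throughout $[\alpha_j,\beta_j]$, no agent is $\mathrm{done}(q_r)$ with $r<j$.
- **(iii)** At moment $\alpha_j$, no agent has pointer $q_j$.
- **(iv)** $o_{\beta_j+1}$ is an audit of $q_j$ if $j\ge1$, and is $\mathsf{end}$ if $j=0$.

For $j\ge1$, conditions (i) and (iv) force both walks of $o_{\beta_j+1}$ to be
$$q_j\xrightarrow{a_j}q_{j-1}\xrightarrow{a_{j-1}}\cdots\xrightarrow{a_1}\bot. \tag{2}$$
Indeed, each walk starts at $q_j$ and stops exactly when it reaches $\bot$. At $q_r$, its next edge is dictated by check (W) of agent $q_r$.

For $j=0$, take $\alpha_0=0$ and $\beta_0=L$. Now suppose the construction has been carried out for some $j<m$.

*Some agent is $\mathrm{done}(q_j)$ at moment $\beta_j$.* For $j=0$ this follows from (E). For $j\ge1$, choose an agent other than $q_1,\dots,q_j$. It does not lie on the walk (2). By (C) it is $\mathrm{done}(q_r)$ for some $r\le j$, and (ii) gives $r=j$.

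*Choice of $q_{j+1}$ and $\beta_{j+1}$.* Call a moment $\beta\ge\alpha_j$ *good* if $o_{\beta+1}$ is an audit of an agent whose status at moment $\beta$ is $\mathrm{active}(q_j,a_{j+1})$. We claim:

$$\text{if an agent is } \mathrm{done}(q_j) \text{ at a moment } \tau\ge\alpha_j,\text{ then some } \beta<\tau \text{ is good.} \tag{3}$$

By (iii), that agent last acquired its pointer through a push after moment $\alpha_j$. It was then $\mathrm{active}(q_j,1)$. To become $\mathrm{done}(q_j)$, it had to be audited in each of the statuses $\mathrm{active}(q_j,1),\dots,\mathrm{active}(q_j,k)$. This proves (3).

Hence there is a good moment smaller than $\beta_j$. Let $\beta_{j+1}$ be the **least** good moment, and let $q_{j+1}$ be the agent audited by $o_{\beta_{j+1}+1}$. This gives (iv). At moment $\beta_{j+1}$ this agent has pointer $q_j$, whereas $q_1,\dots,q_j$ have pointers $q_0,\dots,q_{j-1}$. So it is a new agent.

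*Choice of $\alpha_{j+1}$.* Let $\alpha_{j+1}$ be the least moment such that $q_{j+1}$ is $\mathrm{active}(q_j,a_{j+1})$ throughout $[\alpha_{j+1},\beta_{j+1}]$. By (iii), $\alpha_{j+1}>\alpha_j$. The new interval therefore lies inside the old one, which gives (i).

Condition (ii) is inherited for $r<j$. For $r=j$ it follows from (3) and the minimality of $\beta_{j+1}$.

Finally, $o_{\alpha_{j+1}}$ gave $q_{j+1}$ a new active status, so it is an operation on $q_{j+1}$. By (1), condition (iii) holds. This completes the induction.

For $j=m$, both walks (2) spell the solution $a_m\cdots a_1$. Their interleaving belongs to $R$ by the definition of an audit. This contradicts Lemma 5. ∎

## 4. Two register automata

An agent can be implemented deterministically with two registers. Register $x$ holds its name. Register $y$ holds its pointer, and is occupied only when that pointer is a name. Finite control stores:

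- the rest of the status;
- the state of a deterministic finite automaton for the format of the input;
- whether the subject of the current operation equals $x$, and whether it equals $y$;
- for each walk, whether its latest vertex equals $x$;
- whether the agent's name, and whether its pointer, has occurred on walk 1.

All checks and updates can be performed using this information and comparisons of the current datum with $x$ and $y$.

**The automaton $A_0$.** Its initial *waiting* location loops on every symbol except $\mathsf{ban}$ and $\mathsf{ask}$. On $\mathsf{new}(i)$ it may instead become a free agent named $i$. From then on it is deterministic. It requires the rest of the input to have the form
$$\mathrm{Test}\ (\mathsf{new}\ \mathrm{Test})^*\ \mathsf{ban}^*\ \mathsf{ask},$$
and it follows the rules of Section 3.3 in each test. It dies on any further $\mathsf{new}(i)$, on $\mathsf{ban}(i)$, and on $\mathsf{ask}(d)$ with $d\ne i$. On $\mathsf{ask}(i)$ it enters its accepting location.

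**The automaton $B_0$.** It has one register $x$. Its initial location loops on every symbol, and on $\mathsf{ban}(d)$ it may instead store $d$. It then reads any number of letters $\mathsf{ban}(d')$ with $d'\ne d$, and enters its accepting location on $\mathsf{ask}(d)$.

Neither accepting location has outgoing transitions.

**Lemma 8.**

1. $A_0$ and $B_0$ are unambiguous and have disjoint languages.
2. If $m<\infty$, then on every word $A_0$ has at most one waiting run and at most $m$ other runs.
3. Let $1\le n<m$, and let $d_1,e_1,\dots,d_n,e_n$ be distinct names. There is a word $u$ using only these names such that, for all $i$,
$$u\,\mathsf{ask}(d_i)\in L(A_0),\qquad u\,\mathsf{ask}(e_i)\in L(B_0).$$
In each of these accepting runs, only $x$ is occupied after $u$.

*Proof.* (1) A non-waiting run of $A_0$ is determined by the position at which it becomes an agent, which we call its *birth*. Two such runs on the same word have different names, since otherwise the older would die at the birth of the younger. An accepting run is named by the last datum, so $A_0$ is unambiguous.

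An accepting run of $B_0$ on a word ending in $\mathsf{ask}(d)$ must store $d$ at the last occurrence of $\mathsf{ban}(d)$. So $B_0$ is unambiguous.

A word of $L(A_0)$ ending in $\mathsf{ask}(d)$ contains no $\mathsf{ban}(d)$, either before or after the birth of its accepting run. So the languages are disjoint.

(2) Suppose that some word has $m+1$ agent runs, and order them by birth. The $m$-th run survives the birth of the $(m+1)$-st. By its format check, its own birth is therefore followed by a complete test. The first $m$ agents all start this test free, because each older one has just completed a previous test. They have distinct names and all survive the test. This contradicts Lemma 7.

(3) Let $T_j$ be the test given by Lemma 6 for $\{d_1,\dots,d_j\}$, and take
$$u=\mathsf{new}(d_1)\,T_1\cdots\mathsf{new}(d_n)\,T_n\ \mathsf{ban}(e_1)\cdots\mathsf{ban}(e_n).$$
After $u$, each agent $d_i$ is alive and free. For each $i$, some run of $B_0$ holds $e_i$. ∎

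## 5. From registers to clocks

We use the familiar representation of data by fractional parts of timestamps (cf. [8]). Take $D=[0,1)$ and add a new letter $\circ$. For a timed word $w$, let $\mathrm{data}(w)$ be obtained by deleting the $\circ$-events and replacing each remaining timestamp by its fractional part.

Given $M\in\{A_0,B_0\}$, define a timed automaton $M^{\mathrm t}$ with the same locations and one clock for each register. For a location $\ell$ and $E\subseteq\mathrm{occ}(\ell)$, put
$$\gamma_{\ell,E}=\bigwedge_{c\in E}(c=0\vee c=1)\ \wedge\bigwedge_{c\in\mathrm{occ}(\ell)\setminus E}(0<c<1).$$
The transitions are as follows.

- Each transition $(\ell,\sigma,E,U,\ell')$ of $M$ becomes a $\sigma$-transition with guard $\gamma_{\ell,E}$ that resets $E\cup U$.
- Each non-accepting location $\ell$ has, for every $E\subseteq\mathrm{occ}(\ell)$, a $\circ$-loop with guard $\gamma_{\ell,E}$ that resets $E$.

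The automata of Theorem 1 are $A=A_0^{\mathrm t}$ and $B=B_0^{\mathrm t}$.

**Lemma 9.** Deleting $\circ$-steps maps the runs of $M^{\mathrm t}$ on $w$ injectively to runs of $M$ on $\mathrm{data}(w)$, preserving the final location.

*Proof.* We maintain the invariant that each occupied register holds the fractional part of the last reset time of its clock.

If $\gamma_{\ell,E}$ holds at time $t$, the occupied clocks with integer values are exactly those of $E$. By the invariant, $E$ is then exactly the set of occupied registers holding the fractional part of $t$. So, on a letter other than $\circ$, the corresponding transition of $M$ is enabled. In all cases the resets preserve the invariant.

The map is injective because the guards of the $\circ$-loops at a location are pairwise disjoint. ∎

It follows that parts 1 and 2 of Lemma 8 also hold for $A$ and $B$, on all timed words.

### 5.1 Upper bound

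We keep a local copy of the clocks of each run. Reusing clocks from a finite pool is a standard determinisation technique; see [2].

**Lemma 10.** If $m<\infty$, then $L(A)$ is recognised by a DTA with $2m+1$ clocks and constants 0 and 1.

*Proof.* Let $Z$ be a set of $2m+1$ clocks. A *copy* is a pair $(\ell,\rho)$, where $\ell$ is a location of $A$ and $\rho:\mathrm{occ}(\ell)\to Z$. The locations of the DTA are sets $C$ of copies. Initially $C$ contains only the waiting location with the empty map. A set is accepting if it contains a copy with an accepting location.

Suppose that some clock of $Z$ is used by no copy in $C$, and fix one such clock $z$. For every letter $\sigma$, and every guard specifying for each clock of $Z$ one of
$$\{0\},\quad(0,1),\quad\{1\},\quad(1,\infty),$$
the DTA has one transition from $C$. This transition resets $z$, and its target is defined as follows.

For each $(\ell,\rho)\in C$, take each $\sigma$-transition of $A$ from $\ell$ whose guard, renamed by $\rho$, is implied by the chosen guard. If it leads to $\ell'$, put $(\ell',\rho')$ in the target. Here, for $c\in\mathrm{occ}(\ell')$, we set $\rho'(c)=z$ if the transition resets $c$, and $\rho'(c)=\rho(c)$ otherwise. This is well defined because $A$ tests only occupied clocks and resets every newly occupied clock.

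The automaton is deterministic. We show by induction on $w$ that it has a run on $w$, ending in a set $C$, and that the runs of $A$ on $w$ map onto $C$ in a way that preserves locations and the values of occupied clocks.

Assume this for $w$. By Lemmas 8(2) and 9, at most $m$ copies in $C$ use any clocks. They use at most $2m$ clocks in total, so a spare clock $z$ exists. Resetting $z$ disturbs no existing copy. The target then consists exactly of copies of the one-step extensions of the runs on $w$.

Hence the DTA accepts $w$ if and only if $A$ does. ∎

### 5.2 Lower bound

With Theorem 4 in mind, we allow a suffix over an extra letter $\mathsf{tick}$. For an integer $r\ge0$, put
$$s_r(t)=(\mathsf{ask},t)(\mathsf{tick},t+1)\cdots(\mathsf{tick},t+r).$$

**Lemma 11.** Let $1\le n<m$ and $r\ge0$. Suppose that a DTA $S$ accepts $w\,s_r(t)$ whenever $w\,(\mathsf{ask},t)\in L(A)$, and rejects it whenever $w\,(\mathsf{ask},t)\in L(B)$. Then $S$ has at least $n$ clocks.

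*Proof.* Choose rationals
$$0<d_1<e_1<\dots<d_n<e_n<1,$$
and let $V$ be the set of these numbers. Take the word $u$ of Lemma 8(3), and let $N$ be its length.

Define a timed word $w$ with one event at each time $j+v$, where $0\le j<N$ is an integer and $v\in V$. The event at $j+v$ has letter $\sigma$ if the $(j+1)$-st letter of $u$ is $\sigma(v)$. Otherwise it has letter $\circ$. Then $\mathrm{data}(w)=u$.

Every run of $A_0$ or $B_0$ on $u$ lifts to a run on $w$. Indeed, while a register holds $v$, its clock is reset at each event with fractional part $v$. These events are one time unit apart, so an occupied clock never exceeds 1. At every event, the guard for the correct equality set therefore holds.

At the end of $w$, the clock of a register holding $v$ was last reset at time $N-1+v$. Lemma 8(3) now gives
$$w\,(\mathsf{ask},N+d_i)\in L(A),\qquad w\,(\mathsf{ask},N+e_i)\in L(B)\qquad(1\le i\le n). \tag{4}$$

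In particular, $S$ accepts an extension of $w$, so it has a unique run on $w$. Consider the last reset time of each of its clocks in this run, taking 0 for a clock that was never reset. If $S$ has fewer than $n$ clocks, then some interval $[d_i,e_i]$ contains none of the fractional parts of these times.

Fix the accepting sequence of transitions of $S$ on $w\,s_r(N+d_i)$. Apply the same sequence to $w\,s_r(t)$, as $t$ varies over $[N+d_i,N+e_i]$. At each event of the suffix, every clock value and every difference of clock values is either independent of $t$ or has the form $\pm(t+j-\theta)$. Here $j$ is an integer and $\theta$ is one of the reset times above.

By the choice of $i$, an expression of the second kind is never an integer on this interval. So no guard changes its truth value. Hence $S$ accepts $w\,s_r(N+e_i)$, contradicting (4). ∎

**Proof of Theorem 1.** Unambiguity and disjointness follow from Lemmas 8(1) and 9. Part 1 is Lemma 10. Part 2 is Lemma 11 with $r=0$. ∎

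**Proof of Corollary 2.** By Theorem 1, $A$ and $B$ are separable exactly when $P$ has a solution. PCP is $\Sigma^0_1$-complete [13], and it is undecidable already for $k=5$ [12], in which case $B$ is fixed.

Separability belongs to $\Sigma^0_1$ because one can enumerate DTAs and check each candidate. The check uses complementation of DTAs and decidability of emptiness [1].

Finally, by Theorem 1(2), a computable bound on the number of clocks would give a computable bound on the length of a shortest PCP solution. That would decide PCP. ∎

**Variants.** Undecidability does not depend on the precise class of separators.

- *Bounded constants.* Lemma 10 uses only 0 and 1, so any fixed positive bound may be imposed on the constants.
- *Rational constants.* If the constants of $S$ have common denominator $q$, each clock excludes at most $q$ of the intervals in Lemma 11. So there is still no separator when $m=\infty$.
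- *Strictly increasing or rational timestamps.* The words in Lemma 11 have both properties.
- *History-deterministic separators* [4]. In Lemma 11, use the run on $w$ chosen by the strategy that resolves the nondeterminism. The rest of the proof is unchanged.

## 6. Further consequences

### Register automata

**Proof of Theorem 3.** We use $A_0$ and $B_0$.

If $m<\infty$, perform the construction of Lemma 10 with a pool of $2m+1$ registers. Transitions test which pool registers equal the current datum, and store that datum in the spare register when a copy needs it. The same induction gives a deterministic register automaton for $L(A_0)$, which is a separator.

If $m=\infty$, suppose that a deterministic separator has $c$ registers. Take the word $u$ of Lemma 8(3) with $n=c+1$. After $u$, there is an $i$ such that neither $d_i$ nor $e_i$ is stored. The separator then gives the same verdict on $u\,\mathsf{ask}(d_i)$ and $u\,\mathsf{ask}(e_i)$, a contradiction. ∎

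The theorem also holds for separators over $(\mathbb Q,<)$ that may use order tests. Choose $d_1<e_1<\dots<d_n<e_n$, and take an interval $[d_i,e_i]$ that contains no stored value.

### Fault diagnosis

A *plant* is a timed automaton with an unobservable fault letter $f$. The *observation* of a finite run is its timed word with $f$ erased. A run is *$\Delta$-faulty* if it lasts at least $\Delta$ time units after an occurrence of $f$. A *$\Delta$-diagnoser* accepts the observations of all $\Delta$-faulty runs and rejects those of all fault-free runs [16, 5].

**Proof of Theorem 4.** Form the union of $A$ and $B$, using a fresh initial location that copies the outgoing transitions of both initial locations. Two clocks suffice. Each automaton enters its accepting location by an $\mathsf{ask}$-transition that resets $x$.

From the accepting location of $A$, add an $f$-transition with guard $x=0$ to a new location. At this new location, and at the accepting location of $B$, add a $\mathsf{tick}$-loop with guard $x=1$ that resets $x$.

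Let $\Delta\ge1$ be an integer. The $\Delta$-faulty observations are the words of $L(A)$ followed by at least $\Delta$ ticks at unit intervals. The fault-free observations that contain a tick are the words of $L(B)$ followed by one or more ticks at unit intervals.

Since $L(A)$ and $L(B)$ are disjoint, the language "a word of $L(A)$ followed by at least one tick" is always a $\Delta$-diagnoser. If $m<\infty$, Lemma 10 gives a DTA for this language. If $m=\infty$, Lemma 11 with $r=\Delta$ excludes every DTA diagnoser, for every $\Delta$. ∎

Under the convention that runs may end with a delay, add the invariant $x\le1$ to the two ticking locations and take $\Delta\ge2$. Every $\Delta$-faulty run then contains a tick, and the same proof applies.

### Determinisability and ambiguity

**Corollary 12.** The following problems are undecidable, both for two-clock timed automata and for two-register automata with equality tests.

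1. Given an *unambiguous* automaton, is it equivalent to a deterministic one?
2. Given an automaton, is there a uniform bound on its number of accepting runs per word?

*Proof.* (1) If $m<\infty$, then $L(A)$ is deterministic. If $m=\infty$ it is not, because a DTA for it would be a separator. The same holds for $A_0$.

(2) Declare every location of $A$, or of $A_0$, accepting. If $m<\infty$, each word has at most $m+1$ runs. If $m=\infty$, then for every $n$ the words $u$ and $w$ of Lemmas 8 and 11 have at least $n$ runs. ∎

## 7. The remaining case

If either input automaton has no clocks, it can be determinised, and separability reduces to disjointness. Theorem 1 gives undecidability as soon as one automaton may have two clocks and the other may have one. We do not settle the case in which both have one clock, which is mentioned in [11]. Our agents need to hold a name and a pointer at the same time.
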